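# The Last Iterate of Hybrid Proximal Extragradient Methods: A Tight Lyapunov Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the last-iterate rate of the hybrid proximal extragradient (HPE) method for monotone inclusions. The best of the first $N$ iterates is known to have residual $O(N^{-1/2})$. We prove that, with a constant step size and relative tolerance $\sigma\in(0,1)$, the worst-case residual of the last iterate is $\Theta(N^{-(1-\sigma^2)/2})$. The upper bound comes from a horizon-dependent Lyapunov function of rank two, and the lower bound from a skew-symmetric linear operator. We then settle whether Tseng's forward-backward-forward method shares the $O(N^{-1/2})$ last-iterate rate of the extragradient method. It does not, for any constant step size in $(0,1/L)$, even on variational inequalities over a linear subspace. An explicit decaying schedule restores that rate.

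## 1 Introduction

Last-iterate guarantees describe where an algorithm currently is, which is what matters when the iterates are strategies in a game. For monotone problems they have been difficult to obtain. For Korpelevich's extragradient method, the $O(N^{-1/2})$ rate under monotonicity and Lipschitz continuity alone was proved in 2022, with computer assistance [3, 6].

Less is known about its relatives. Tseng's forward-backward-forward method (FBF) [15] needs one projection per iteration instead of two. Both methods are instances of the HPE method of Solodov and Svaiter [12], a proximal point method with relative errors. Monteiro and Svaiter [10] proved the rate $O(N^{-1/2})$ for the *best* HPE iterate. To our knowledge, no rate has been established for the *last* iterate of HPE or FBF on general monotone problems. The descent argument used for the extragradient method fails for FBF [16].

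We approach this question with the proof format that Suh et al. [13], building on Yoon et al. [18], used for tight bounds on Nesterov's method. One fixes the horizon and seeks a low-rank Lyapunov function whose coefficients depend on it. Each decrement must be an exact combination of interpolation residuals and squares. We apply this format to the algorithm together with an auxiliary proximal sequence. All identities are derived by hand.

### 1.1 Contributions

- **We determine the last-iterate exponent of HPE.** It is $(1-\sigma^2)/2$, so every positive tolerance changes the order of convergence.
- **We disprove the $O(N^{-1/2})$ last-iterate rate for FBF**, and prove a polynomial rate in its place. This separates FBF from the projected extragradient method.
- **We give a horizon-dependent schedule** under which the last FBF iterate has residual $O(N^{-1/2})$.

**Table 1.** Last-iterate residuals. Here $q=\gamma L$, and $c_0>0$ is an absolute constant.

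| Method | Upper bound | Lower bound | Theorem |
|---|---|---|---|
| HPE, constant step | $N^{-(1-\sigma^2)/2}$ | $N^{-(1-\sigma^2)/2}$ | 4.1 |
| FBF, constant step | $N^{-(1-q^2)/2}$ | $N^{-(1-c_0q^6)/2}$ | 4.2 |
| FBF, decaying steps | $N^{-1/2}$ | | 4.3 |

Appendix A fixes notation, Appendix B discusses earlier work, and Appendix C contains the proofs.

## 2 The certificate: Design principle with an example

### 2.1 Specifying the algorithms

> **Setup:** $T$ is maximal monotone on $\mathcal H$, and $0\in T(x_\star)$.
>
> **Performance metric:** $\|v_N\|$.
>
> **Initial condition:** $\|x_0-x_\star\|\le R$.
>
> **Algorithm:** Given $\gamma_k>0$ and $\sigma_k\in[0,1)$, step $k\ge1$ selects any $y_k$, $\varepsilon_k\ge0$ and $v_k\in T^{\varepsilon_k}(y_k)$ that pass the test below, and then updates $x_k$:
> $$\|\gamma_kv_k+y_k-x_{k-1}\|^2+2\gamma_k\varepsilon_k\le\sigma_k^2\|y_k-x_{k-1}\|^2,\qquad x_k=x_{k-1}-\gamma_kv_k. \tag{HPE}$$

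Suppose that $T=F+B$, where $F:\mathcal H\to\mathcal H$ is monotone and $L$-Lipschitz and $B$ is maximal monotone. Tseng's method, in its usual form without the optional final projection, is
$$y_k=(I+\gamma_kB)^{-1}\big(x_{k-1}-\gamma_kF(x_{k-1})\big),\qquad x_k=y_k-\gamma_k\big(F(y_k)-F(x_{k-1})\big). \tag{FBF}$$
The vector $v_k=(x_{k-1}-x_k)/\gamma_k$ belongs to $T(y_k)$, and
$$\gamma_kv_k+y_k-x_{k-1}=\gamma_k\big(F(y_k)-F(x_{k-1})\big).$$
So for $\gamma_k<1/L$, FBF is an instance of HPE with $\sigma_k=\gamma_kL$ and $\varepsilon_k=0$.

### 2.2 Collecting the residuals

Write $u_k=x_{k-1}-y_k$. For every pair with $w\in T(z)$,
$$\mathcal I_k(z,w):=-\langle v_k-w,y_k-z\rangle-\varepsilon_k\le0.$$
The error test reads
$$\mathcal E_k:=\|u_k-\gamma_kv_k\|^2+2\gamma_k\varepsilon_k-\sigma_k^2\|u_k\|^2\le0.$$
The best-iterate analysis takes $(z,w)=(x_\star,0)$ at every step. We let this pair move along the graph of $T$.

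### 2.3 Defining the Lyapunov function

Take $\gamma_k=1$ and $\sigma_k=\sigma$ as an example, and put $\tau_k=(N-k)/(1-\sigma^2)$. Starting from $(z_0,w_0)=(x_\star,0)$, pull the comparison point toward the iterate and take an exact proximal step:
$$z_k+w_k=z_{k-1}+\frac{x_{k-1}-z_{k-1}}{\tau_{k-1}},\qquad w_k\in T(z_k).$$
This sequence is used only in the analysis. We will show that the form $\Phi_k=\|x_k-z_k\|^2+\tau_k\|w_k\|^2$ satisfies
$$\Phi_k-\Big(1-\frac{1-\sigma^2}{N-k+1}\Big)\Phi_{k-1}=(\text{nonpositive residuals})-(\text{two squares}).$$
The product of these contraction factors has order $N^{-(1-\sigma^2)}$.

### 2.4 Reading off a worst case

This paragraph is motivation and is not used in the proofs. Let $T$ be multiplication by $i\omega$ on $\mathbb C$, and set $t=\omega^2(N-k)$. Making both squares vanish to leading order in $\omega$ gives the error $v_k-u_k\approx(t-\sigma^2)u_k$. A single frequency then violates the error test when $t$ is large. However, a gamma distribution of shape $\sigma^2$ has mean and variance $\sigma^2$. A mixture of frequencies in which $t$ has this distribution therefore meets the test with equality.

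## 3 A check on a known result

When every $\sigma_k$ is zero, HPE is the proximal point method. Our general bound (2) then becomes $\|v_N\|^2\le6R^2/\sum_k\gamma_k^2$. This is the estimate of Brézis and Lions [2], up to the factor 6. For constant steps its order is sharp [7].

## 4 Case studies on open problems

### 4.1 Tight last-iterate rate of HPE

**Theorem 4.1.** *Fix $N\ge1$, $\gamma,R>0$ and $\sigma\in(0,1)$, and let $\gamma_k=\gamma$ and $\sigma_k=\sigma$.*

*(a) Every run of HPE with $\|x_0-x_\star\|\le R$ satisfies*
$$\|v_N\|\le\frac{4R}{\gamma N^{(1-\sigma^2)/2}},\qquad \varepsilon_N\le\frac{\gamma\sigma^2}{2(1-\sigma^2)}\|v_N\|^2.$$

*(b) There are a skew-symmetric linear operator $T$ in dimension at most $2N+6$ and a run of HPE, with all $\varepsilon_k=0$ and $\|x_0-x_\star\|=R$, such that*
$$\|v_N\|\ge\frac{\sigma^2\sqrt{1-\sigma^2}}{48}\cdot\frac{R}{\gamma N^{(1-\sigma^2)/2}}.$$

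*Proof outline.* For (a), we iterate the contraction of Section 2.3 and bound $\|v_N\|^2$ by $\Phi_{N-1}$. For (b), we use a discrete version of the mixture of Section 2.4. See Appendices C.1 and C.3.

### 4.2 FBF with a constant step size

**Theorem 4.2.** *Let $\gamma_k=\gamma$, with $q=\gamma L\in(0,1)$.*

*(a) Every run of FBF with $\|x_0-x_\star\|\le R$ satisfies, for all $N\ge1$,*
$$\operatorname{dist}\big(0,(F+B)(y_N)\big)\le\frac{4R}{\gamma N^{(1-q^2)/2}}.$$

*(b) There are an absolute constant $c_0>0$ and a constant $c_q>0$, depending only on $q$, with the following property. For every $N\ge1$ and $R>0$, there is a finite-dimensional instance with $\|x_0-x_\star\|=R$ and $B=\mathcal N_C$, for a linear subspace $C$, on which*
$$\operatorname{dist}\big(0,(F+B)(y_N)\big)\ge\frac{c_qR}{\gamma N^{(1-c_0q^6)/2}}.$$
*The same lower bound holds for $\gamma^{-1}\|x_N-P_C(x_N-\gamma F(x_N))\|$.*

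*(c) There is a single instance in a Hilbert space on which*
$$\limsup_{N\to\infty}\sqrt N\operatorname{dist}\big(0,(F+B)(y_N)\big)=\infty.$$

*Proof outline.* Part (a) is Theorem 4.1(a) with $\sigma=q$. In (b), the errors must all be generated by one monotone Lipschitz map. We store them in the component of $x_k$ normal to $C$, and couple that component back to $C$ through $F$. Part (c) follows by a direct sum. See Appendix C.4.

### 4.3 FBF with decaying step sizes

**Theorem 4.3.** *Fix $N\ge1$ and assume $\|x_0-x_\star\|\le R$. With*
$$\gamma_k=\frac1L\sqrt{\frac{N+1-k}{3N+1-k}},\qquad1\le k\le N,$$
*FBF satisfies $\operatorname{dist}\big(0,(F+B)(y_N)\big)\le14LR/\sqrt N$.*

*Proof.* This is shown in Appendix C.2.

## 5 Conclusion

A relative tolerance costs the best HPE iterate a constant factor, but it costs the last iterate a factor of order $N^{\sigma^2/2}$. A polynomial loss also occurs in Tseng's method, and decaying steps remove it.

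The exponent for HPE is exact. For constant-step FBF, we have shown that the exponent is strictly below $1/2$, but we have not found its value. The loss lies between $c_0q^6/2$ and $q^2/2$, and our constants $c_0$ and $c_q$ are very small.

## Appendix A. Notation

The space $\mathcal H$ is a real Hilbert space. The projection onto a closed convex set $C$ is $P_C$, and its normal cone is $\mathcal N_C$. The enlargement of $T$ is
$$T^\varepsilon(y)=\{v:\ \langle v-w,y-z\rangle\ge-\varepsilon\ \text{ whenever }w\in T(z)\}\supseteq T(y).$$
We view $\mathbb C$ as $\mathbb R^2$, so multiplication by $i\omega$ is skew-symmetric. The relation $X\lesssim Y$ means that $X$ is at most an absolute constant times $Y$.

We use three classical theorems.

- **Minty.** If $T$ is maximal monotone and $\gamma>0$, every point can be written uniquely as $z+\gamma w$ with $w\in T(z)$.
- **Kirszbraun.** A nonexpansive map from a subset of $\mathcal H$ into $\mathcal H$ has a nonexpansive extension to $\mathcal H$.
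- **Carathéodory.** Every point in the convex hull of a subset of $\mathbb R^d$ is a convex combination of at most $d+1$ of its points.

## Appendix B. Prior work

### B.1 Last iterates for monotone problems

Golowich et al. [5] proved the $\Theta(N^{-1/2})$ rate of the extragradient method, assuming a Lipschitz Jacobian for the upper bound. Gorbunov et al. [6] removed that assumption, and Cai et al. [3] treated constraints. The latter two proofs combine a best-iterate bound with a residual that decreases at every step. Theorem 4.2(b) shows that no such argument can give the same rate for FBF.

The closest results for HPE and FBF are the best-iterate and ergodic bounds of [10]; see also the survey [14]. Anchored methods such as [9] attain $O(1/N)$, but they use different updates.

### B.2 Lyapunov analysis and performance estimation

Performance estimation began with [4] and was applied to inexact proximal methods for convex minimization in [1]. Our certificate follows the format of [13, 18].

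The idea of a comparison point that drifts from the solution toward the iterates comes from Zamani and Glineur's analysis of subgradient methods [19]. Yoon and Ryu [17] compare explicit methods with a proximal trajectory. Our auxiliary sequence combines these two ideas. Horizon-dependent decay was used to repair last iterates in [8, 19].

Finite data that are pairwise monotone and $L$-Lipschitz need not extend to an operator with both properties [11]. For this reason, Appendix C.4 interpolates only a cocoercive part of $F$.

## Appendix C. Proofs for the case studies

### C.1 Proof of Theorem 4.1(a)

**Theorem C.1 (the full Lyapunov certificate, with variable parameters).** *Consider $N$ steps of HPE with $\|x_0-x_\star\|\le R$. Set*
$$h_k=\frac{\gamma_k^2}{1-\sigma_k^2},\qquad\tau_k=\sum_{j=k+1}^Nh_j,\qquad\theta_k=\frac{\gamma_k^2}{\tau_{k-1}},\qquad A_k=\prod_{j=1}^k(1-\theta_j).$$
*Let $(z_0,w_0)=(x_\star,0)$ and $r_k=x_k-z_k$. For $1\le k<N$, use Minty's theorem to define*
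$$z_k+\gamma_kw_k=z_{k-1}+\theta_kr_{k-1},\qquad w_k\in T(z_k).$$
*Put $\mathcal M_k=-\langle w_k-w_{k-1},z_k-z_{k-1}\rangle\le0$, and*
$$\Phi_k=\|r_k\|^2+\tau_k\|w_k\|^2,\qquad V_k=\Phi_k/A_k\qquad(0\le k<N).$$
*Then, for $1\le k<N$,*
$$A_k(V_k-V_{k-1})=2\gamma_k\mathcal I_k(z_k,w_k)+\mathcal E_k+\frac{2(\tau_{k-1}-\gamma_k^2)}{\gamma_k}\mathcal M_k-S_k, \tag{1}$$
*where*
$$S_k=(1-\sigma_k^2)\Big\|u_k-\frac{\gamma_kw_k}{1-\sigma_k^2}\Big\|^2+(\tau_{k-1}-\gamma_k^2)\Big\|w_k-w_{k-1}-\frac{\theta_k}{\gamma_k}r_{k-1}\Big\|^2.$$
*Consequently,*
$$\|v_N\|^2\le\frac{6R^2A_{N-1}}{\gamma_N^2}=\frac{6R^2}{(1-\sigma_N^2)\tau_0}\prod_{k=1}^{N-1}\Big(1+\frac{\sigma_k^2h_k}{\tau_k}\Big). \tag{2}$$

*Proof.* We omit the index $k$ from $\gamma,\sigma,h,\theta,u,v$. For every vector $w$, completing the square gives
$$\sigma^2\|u\|^2-\|u-\gamma w\|^2=(h-\gamma^2)\|w\|^2-(1-\sigma^2)\Big\|u-\frac{\gamma w}{1-\sigma^2}\Big\|^2. \tag{3}$$

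**Step 1: the distance term.** The two updates give
$$r_k=(1-\theta)r_{k-1}-\gamma(v-w_k),\qquad(1-\theta)r_{k-1}=(y_k-z_k)+(u-\gamma w_k).$$
Square the first relation, and insert the second into the cross term:
$$
\begin{aligned}
\|r_k\|^2&=(1-\theta)^2\|r_{k-1}\|^2-2\gamma\langle v-w_k,y_k-z_k\rangle+\|u-\gamma v\|^2-\|u-\gamma w_k\|^2\\
&=(1-\theta)^2\|r_{k-1}\|^2+2\gamma\mathcal I_k(z_k,w_k)+\mathcal E_k+\sigma^2\|u\|^2-\|u-\gamma w_k\|^2.
\end{aligned}
$$
Apply (3) with $w=w_k$ and add $\tau_k\|w_k\|^2$. This expresses $\Phi_k$ with the first square of $S_k$ subtracted. The remaining coefficient of $\|w_k\|^2$ is
$$\tau_k+h-\gamma^2=\tau_{k-1}-\gamma^2=(1-\theta)\tau_{k-1}.$$

**Step 2: the operator term.** Since $z_k-z_{k-1}=\theta r_{k-1}-\gamma w_k$,
$$\|w_k\|^2=\|w_{k-1}\|^2+\frac{\theta^2}{\gamma^2}\|r_{k-1}\|^2+\frac2\gamma\mathcal M_k-\Big\|w_k-w_{k-1}-\frac\theta\gamma r_{k-1}\Big\|^2.$$
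Substitute this into Step 1. Because $\tau_{k-1}\theta/\gamma^2=1$, the coefficient of $\|r_{k-1}\|^2$ becomes
$$(1-\theta)^2+\theta(1-\theta)=1-\theta.$$
So $\Phi_k-(1-\theta)\Phi_{k-1}$ equals the right side of (1), as claimed.

**Signs of the coefficients.** For $k<N$ we have $\tau_{k-1}>h_k\ge\gamma_k^2$. Thus $A_k>0$, and all weights in (1) are positive. It follows that $V_{N-1}\le V_0\le R^2$.

**Terminal index.** Now take $k=N$, and write $r=r_{N-1}$ and $w=w_{N-1}$. Using $y_N-z_{N-1}=r-u$ and $\tau_{N-1}=h_N$, expansion gives
$$2\gamma\mathcal I_N(z_{N-1},w)+\mathcal E_N=\|\gamma v-r\|^2-\Phi_{N-1}+2\gamma\langle w,r\rangle+(1-\sigma^2)\Big\|u-\frac{\gamma w}{1-\sigma^2}\Big\|^2.$$
The left side is nonpositive, and
$$2\gamma|\langle w,r\rangle|\le\|r\|^2+\gamma^2\|w\|^2\le\Phi_{N-1}.$$
Hence $\|\gamma v-r\|^2\le2\Phi_{N-1}$. Since $\|r\|^2\le\Phi_{N-1}$, we obtain
$$\gamma_N^2\|v_N\|^2\le(1+\sqrt2)^2\Phi_{N-1}\le6A_{N-1}R^2.$$
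The equality in (2) follows from $1-\theta_k=(\tau_k+\sigma_k^2h_k)/\tau_{k-1}$ by telescoping. ∎

*Proof of Theorem 4.1(a).* Put $p=1-\sigma^2$. Then $\theta_k=p/(N-k+1)$, and Bernoulli's inequality gives
$$A_{N-1}=\prod_{j=2}^N\Big(1-\frac pj\Big)\le\prod_{j=2}^N\Big(1+\frac1j\Big)^{-p}=\Big(\frac2{N+1}\Big)^p\le2N^{-p}.$$
Now (2) gives the bound on $\|v_N\|$. The bound on $\varepsilon_N$ follows from $\mathcal E_N\le0$ and (3) with $w=v_N$. ∎

### C.2 Proof of Theorem 4.3

With $\sigma_k=\gamma_kL$ and $s=N-k$, the schedule gives
$$\sigma_k^2\le L^2h_k=\frac{s+1}{2N},\qquad L^2\tau_k=\frac{s(s+1)}{4N}.$$
For $k<N$, therefore, $\sigma_k^2h_k/\tau_k\le(s+1)/(Ns)\le2/N$. The product in (2) is at most $e^2$. Also,
$$(1-\sigma_N^2)\tau_0=\frac{2N}{2N+1}\cdot\frac{N+1}{4L^2}\ge\frac N{4L^2}.$$
So $\|v_N\|^2\le24e^2L^2R^2/N\le196L^2R^2/N$. ∎

### C.3 Proof of Theorem 4.1(b)

In both lower bounds we take $\gamma=1$ and $x_\star=0$, and compare the final residual with the initial distance. Rescaling the operator and dilating the space gives the general case. Both constructions use the following planar trajectories.

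**Lemma C.2.** *Fix $\omega\in(0,1]$, $b\in\mathbb R$ and an integer $s_0$. Set*
$$\nu=\omega^2,\qquad\rho=1-i\omega,\qquad s_k=s_0-k,\qquad t_k=\nu s_k.$$
*For all integers $k$, define*
$$x_k=\frac{\rho^{-s_k}(b+t_k)}{i\omega},\qquad u_k=\rho^{-s_k},\qquad y_k=x_{k-1}-u_k,\qquad v_k=i\omega y_k.$$
*Then $x_k=x_{k-1}-v_k$, and*
$$v_k=\rho^{-s_k-1}(b+t_k-i\omega),\qquad v_k-u_k=\rho^{-s_k-1}(t_k+b-1). \tag{4}$$
*If $s_k\ge0$, then also*
$$e^{-t_k/2}\le|\rho|^{-s_k}\le e^{-t_k/3}. \tag{5}$$

*Proof.* We have $v_k=\rho^{-s_k-1}(b+t_k+\nu-i\omega\rho)$ and $i\omega\rho=i\omega+\nu$. This gives (4). Next,
$$i\omega(x_{k-1}-x_k)=\rho^{-s_k-1}\big(\nu+i\omega(b+t_k)\big)=i\omega v_k.$$
Finally, (5) follows from $|\rho|^2=1+\nu$ and $2\nu/3\le\log(1+\nu)\le\nu$. ∎

*Proof of Theorem 4.1(b).* Put $a=\sigma^2$, $b=1-a$ and $s_0=N+2$. For $1\le k\le N$, the index $s=s_k$ lies in $[2,N+1]$, and (4) gives
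$$|v_k-u_k|^2-a|u_k|^2\le\varphi_s(\nu):=(1+\nu)^{-s-1}\big((\nu s-a)^2-a\big).$$

**Step 1: a mixture that passes the error test.** Let $d\mu_0=\nu^{a-1}(1+\nu)^{-a-1}d\nu$ on $(0,\infty)$. By the beta integral, the probability measure proportional to $(1+\nu)^{-s-1}d\mu_0$ has
$$\mathbb E\nu=\frac a{s+1},\qquad\mathbb E\nu^2=\frac{a(a+1)}{s(s+1)}.$$
Therefore $\mathbb E(\nu s-a)^2-a=-a(1-a)/(s+1)$, and so $\int\varphi_s\,d\mu_0<0$.

**Step 2: truncation.** Let $\nu_0=a/(N+2)$. We have three estimates.

- For $\nu>1$, we have $\varphi_s(\nu)\ge0$, since $s\ge2$.
- Since $\varphi_s\ge-a$, we have $\int_0^{\nu_0}\varphi_s\,d\mu_0\ge-\nu_0^a$.
- Since $\nu_0(s+1)\le a$, we have $\varphi_s(\nu_0)\le-a(1-a)e^{-a}\le-a(1-a)/3$.

It follows that the measure
$$\mu=\mu_0|_{[\nu_0,1]}+\frac{3\nu_0^a}{a(1-a)}\,\delta_{\nu_0}$$
satisfies $\int\varphi_s\,d\mu\le0$ for all $N$ values of $s$.

**Step 3: the endpoints.** By (5), $|x_0|^2\le(1+t_0)^2e^{-2t_0/3}/\nu\le3/\nu$. Hence
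$$\int|x_0|^2d\mu\le\frac{12\nu_0^{a-1}}{a(1-a)}\le\frac{36N^{1-a}}{a^2(1-a)}.$$
On $[1/2,1]$, formula (4) gives $|v_N|^2\ge1/8$. This interval has measure at least $1/8$, so $\int|v_N|^2d\mu\ge1/64$.

**Step 4: a finite-dimensional instance.** We have used $N+2$ integrals of continuous functions on the compact interval $[\nu_0,1]$. By Carathéodory's theorem, a positive measure with at most $N+3$ atoms has the same integrals.

Take one copy of $\mathbb C$ per atom, weight its squared norm by the mass of the atom, and let $T$ act on it by $i\omega$. By Lemma C.2 and Step 2, the combined trajectory is a run of HPE with $\varepsilon_k=0$. By Step 3,
$$\frac{\|v_N\|}{\|x_0\|}\ge\frac{a\sqrt{1-a}}{48}N^{-(1-a)/2}.\qquad∎$$

### C.4 Proof of Theorem 4.2(b) and (c)

In this subsection the FBF iterates are called $X_k,Y_k$. Lower-case letters denote the sequences of Lemma C.2.

**Step 1: the data.** Put
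$$\beta=\frac q4,\qquad b=1+\frac{\beta^2}{1-\beta}\in[1,2].$$
Let $M,J\ge2$ be integers, to be chosen in terms of $q$, and set
$$a=\frac1J,\qquad s_0=5M^2+N,\qquad m=J+\lceil\log_2s_0\rceil,\qquad\nu_\ell=\frac{2^{-\ell}}{M^2}\quad(0\le\ell\le m).$$
Let $\mathcal H_1=\mathbb C^{m+1}$, with $\|\xi\|^2=\sum_\ell\nu_\ell^a|\xi_\ell|^2$. Let $\Omega$ multiply coordinate $\ell$ by $i\sqrt{\nu_\ell}$. Define $x_k,y_k,u_k,v_k\in\mathcal H_1$ coordinatewise by Lemma C.2, and put
$$p_k=\Omega x_k,\qquad g_k=M\Omega^*p_k,\qquad n_k=\frac{u_{k+1}-p_k-g_k}{\beta},\qquad d_k=n_{k+1}+\beta u_{k+1}-\beta n_k.$$

Lemma C.3 below provides an absolute constant $K\ge1$ such that, for $0\le j,k\le N$ and $y\in\{0,y_1,\dots,y_N\}$,
$$\|g_j\|^2+\|d_j\|^2\le K\beta^{-2}s_j^{-a}, \tag{6}$$
$$\|n_j\|^2\ge\tfrac16\beta^2Js_j^{-a}, \tag{7}$$
$$\langle p_j,\Omega y-p_j\rangle\le Ks_j^{-a}, \tag{8}$$
$$\|g_j-g_k\|^2+\|d_j-d_k\|^2\le K\beta^{-2}\|p_j-p_k\|^2. \tag{9}$$
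Choose $M=\lceil K\beta^{-3}\rceil$ and $J=\lceil30K^2\beta^{-6}\rceil$. Then $a\ge c_0q^6$ for an absolute constant $c_0>0$.

**Step 2: interpolation.** In $\mathcal H=\mathcal H_1\times\mathcal H_1$, let
$$C=\mathcal H_1\times\{0\},\qquad X_k=(x_k,n_k),\qquad Y_k=(y_k,0).$$
Prescribe the values
$$G(X_k)=(g_k,\beta n_k+d_k)\quad(0\le k\le N),\qquad G(0)=G(Y_1)=\dots=G(Y_N)=0.$$
We claim that every pair $Z,Z'$ of these points satisfies
$$\Delta(Z,Z'):=\|G(Z)-G(Z')\|^2-2\beta\langle G(Z)-G(Z'),Z-Z'\rangle\le0.$$

This is clear if both values of $G$ are zero. For two points $X_j,X_k$,
$$\Delta=\|g_j-g_k\|^2+\|d_j-d_k\|^2-\beta^2\|n_j-n_k\|^2-2\beta M\|p_j-p_k\|^2,$$
which is nonpositive by (9) and the choice of $M$. For $X_j$ and a point $(y,0)$, estimates (6)–(8) give
$$
\begin{aligned}
\Delta&=\|g_j\|^2+\|d_j\|^2-\beta^2\|n_j\|^2+2\beta M\langle p_j,\Omega y-p_j\rangle\\
&\le s_j^{-a}\big(K\beta^{-2}+2\beta MK-\tfrac16\beta^4J\big).
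\end{aligned}
$$
Since $M\le2K\beta^{-3}$, the first two terms in parentheses sum to at most $5K^2\beta^{-2}\le\beta^4J/6$. This proves the claim.

The claim says that $G/\beta-I$ is well defined and nonexpansive on the data. By Kirszbraun's theorem, $G$ extends to a map $\beta(I+Q)$ on $\mathcal H$ with $Q$ nonexpansive. This extension is monotone and $2\beta$-Lipschitz. Define
$$F(\xi,\eta)=(\Omega\xi+\beta\eta,\,-\beta\xi)+G(\xi,\eta).$$
The linear part is skew-symmetric, with norm at most $1/M+\beta\le2\beta$. Hence $F$ is monotone and $q$-Lipschitz, and $F(0)=0$.

**Step 3: the trajectory.** The definitions give
$$F(X_k)=(u_{k+1},\,n_{k+1}-\beta y_{k+1})\quad(0\le k\le N),$$
$$F(Y_k)=(v_k,\,-\beta y_k)\quad(1\le k\le N).$$
Therefore, for $1\le k\le N$,
$$P_C\big(X_{k-1}-F(X_{k-1})\big)=Y_k,\qquad Y_k-F(Y_k)+F(X_{k-1})=X_k.$$
These are the FBF updates for $B=\mathcal N_C$.

**Step 4: the endpoints.** We have
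$$\operatorname{dist}\big(0,(F+\mathcal N_C)(Y_N)\big)=\|v_N\|,\qquad\big\|X_N-P_C(X_N-F(X_N))\big\|\ge\|u_{N+1}\|.$$
Coordinate $\ell=0$ has $t_N=5$ and weight $M^{-2a}$. By (4) and (5), both $\|v_N\|$ and $\|u_{N+1}\|$ are at least a positive constant depending only on $q$.

In each coordinate, (5) and $M\omega\le1$ give $|x_0|^2\lesssim1/\nu$ and $|n_0|^2\lesssim\beta^{-2}$. Summing a geometric series, and using $a\le1/2$, yields
$$\|X_0\|^2\lesssim\beta^{-2}\nu_m^{a-1}\le\beta^{-2}\big(12\cdot2^JM^4N\big)^{1-a}.$$
So both residuals are at least $c_q\|X_0\|N^{-(1-a)/2}$. This proves (b).

**A single instance.** For each $n\ge1$, take the instance with $N=2^n$ and $R=1/n$, and form the Hilbert direct sum. Every component operator vanishes at zero, so the direct sum is well defined, monotone and $L$-Lipschitz. The initial point has finite norm, and FBF acts componentwise. At $N=2^n$, the residual multiplied by $\sqrt N$ is at least $c_q2^{na/2}/(\gamma n)$, which is unbounded. This proves (c). ∎

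**Lemma C.3.** *Estimates (6)–(9) hold with a constant $K$ independent of $\beta,M,J,N$.*

*Proof.* Fix a time $k\in\{0,\dots,N\}$ and a coordinate. Write $s=s_k$, $t=\nu s$ and $\kappa=1-i\omega M$. The definitions give
$$p_k=\rho^{-s}(b+t),\qquad g_k=-i\omega Mp_k,$$
$$\beta n_k=\rho^{-s}\big(\rho-\kappa(b+t)\big),\qquad\beta d_k=\rho^{-s}(\alpha_0+\alpha_1t),$$
where
$$\alpha_0=(\rho-\beta)(\rho-\kappa b)+\beta^2\rho+\rho\kappa\nu,\qquad\alpha_1=-(\rho-\beta)\kappa.$$

Since $s\ge5M^2$, we have $M\omega\le\min\{1,\sqrt t\}$. By the choice of $b$, the polynomial $\alpha_0$ vanishes at $(\rho,\kappa,\nu)=(1,1,0)$. Each of $|\rho-1|$, $|\kappa-1|$ and $\nu$ is at most $M\omega$. Hence
$$|\alpha_0|\lesssim\min\{1,\sqrt t\},\qquad|\alpha_1|\lesssim1.$$

The weight of the coordinate is $\nu^a=s^{-a}t^a\le s^{-a}(1+t)$. As $\ell$ increases, $t$ is repeatedly halved, starting from at least $5$ and ending at no more than $2^{-J}$. For any such sequence,
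$$\sum_\ell t(1+t)^3e^{-t/3}\lesssim\sum_\ell\min\{t,1/t\}\lesssim1. \tag{10}$$

**Proof of (6).** By (5), both $|g_k|^2$ and $\beta^2|d_k|^2$ are $\lesssim t(1+t)^2e^{-2t/3}$. Multiply by the weight and apply (10).

**Proof of (7).** The real part of $\rho-\kappa(b+t)$ is $1-b-t\le-\beta^2$. So $|n_k|\ge\beta e^{-t/2}$. Exactly $J$ coordinates have $t\in(2^{-J},1]$, and each has weight at least $s^{-a}/2$. Thus $\|n_k\|^2\ge\beta^2Js^{-a}/(2e)$.

**Proof of (8).** The case $y=0$ is immediate. Let $y=y_k$, and write $t=\nu s_j$ and $t'=\nu s_k$. Since $1\le b\le2$, formulas (4) and (5) give
$$|v_k|\le|\rho|^{-s_k}(b+t')\le b+t'e^{-t'/3},\qquad b-t\le|p_j|\le2(1+t)e^{-t/3}.$$
The weighted contribution of this coordinate to $\langle p_j,v_k-p_j\rangle$ is therefore at most
$$\nu^a|p_j|\big(|v_k|-|p_j|\big)\le2s_j^{-a}(1+t)^2e^{-t/3}\big(t+t'e^{-t'/3}\big).$$
The factor $(1+t)^2e^{-t/3}$ is bounded. Applying (10) to the sequences $t$ and $t'$ proves (8).

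**Proof of (9).** Since $M\omega\le1$, we have $\|g_j-g_k\|\le\|p_j-p_k\|$. It remains to treat $d_j-d_k$. Assume $j<k$, and now write
$$t=\nu s_k,\qquad t'=\nu s_j,\qquad\lambda=1-s_k/s_j\in(0,1),$$
so that $t'-t=\lambda t'$.

The function $\psi(t)=(\alpha_0+\alpha_1t)/(b+t)$ satisfies $|\psi|\lesssim1$ on $[0,\infty)$, and in each coordinate
$$\beta(d_j-d_k)=\psi(t)(p_j-p_k)+\big(\psi(t')-\psi(t)\big)p_j.$$
Moreover,
$$\psi(t')-\psi(t)=\frac{(b\alpha_1-\alpha_0)\lambda t'}{(b+t)(b+t')}.$$
So the second term has modulus $\lesssim\lambda t'e^{-t'/3}$. By (10) and $s_j\ge s_k$,
$$\beta^2\|d_j-d_k\|^2\lesssim\|p_j-p_k\|^2+\lambda^2s_k^{-a}. \tag{11}$$

To absorb the last term, choose the coordinate with $t\in[5,10)$. Its weight is at least $s_k^{-a}$. At fixed $\nu$, the modulus of $p$ is $(b+t)(1+\nu)^{-t/(2\nu)}$. For $t\ge5$, its logarithmic derivative in $t$ is at most $1/6-1/3=-1/6$. Since $t'-t\ge5\lambda$, in this coordinate we have
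$$|p_j-p_k|\ge|p_k|\big(1-e^{-5\lambda/6}\big)\ge e^{-5}\lambda/2.$$
Hence $\lambda^2s_k^{-a}\lesssim\|p_j-p_k\|^2$. Together with (11), this proves (9). ∎
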